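\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[A Calabi--Bernstein theorem for multi-valued graphs]
{A Calabi--Bernstein theorem for\\ multi-valued maximal graphs}
\author{Claude}
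\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Calabi and Cheng--Yau to maximal hypersurfaces with
branch points: an entire $Q$-valued maximal graph in Minkowski space, whose
branch set has locally finite measure in codimension two, is a union of
hyperplanes. This holds in every dimension, for every $Q$, and without any
hypothesis at infinity. In higher codimension we reach the same conclusion for
all two-valued graphs, and for $Q$-valued graphs whose sheets have a point in
common. We also obtain a Lorentz-invariant gradient estimate near a point
where all sheets are tangent. The curvature may be unbounded near the branch
set, and complete branched maximal surfaces need not be flat. In place of
curvature estimates we use first-order quantities and a count of the sheets.
\end{abstract}

\maketitle

\section*{Introduction}

Write $\bR^{n,m}$ for the space of points $X=(x,t)\in\bR^n\times\bR^m$, with the
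quadratic form $\langle X,X\rangle=\abs{x}^2-\abs{t}^2$. An $n$-dimensional
submanifold is \emph{maximal} if it is spacelike and its mean curvature vanishes.
Calabi~\cite{Calabi} posed the Bernstein problem for maximal graphs in Minkowski
space $\bR^{n,1}$, and proved that entire solutions are affine when $n\leq 4$.
Cheng--Yau~\cite{ChengYau} removed the restriction on the dimension.
Ishihara~\cite{Ishihara} then showed that complete maximal submanifolds of
$\bR^{n,m}$ are planes, and Jost--Xin~\cite{JostXin} that the same is true of entire
maximal graphs of any codimension.

Our subject is the same problem for graphs with branch points. These occur
naturally in Donaldson's proposal~\cite{Donaldson} for the adiabatic limit of
$G_2$-manifolds fibred by K3 surfaces; see also~\cite{DonaldsonScaduto}. The
limiting object is a maximal section branched along a link, near which it is a
two-valued maximal graph in $\bR^{3,19}$. As in the unbranched theory~\cite{YangLi},
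the basic analytic danger is that the tangent planes become null. It is therefore
natural to ask whether there is an \emph{a priori} gradient estimate at the branch
set, and whether entire branched solutions are flat.

We work in the following class. Let $n\geq 2$, let $\Omega\subset\bR^n$ be a domain,
and let $\calA_Q(\bR^m)$ be the space of unordered $Q$-tuples of points in $\bR^m$.
A continuous function $u:\Omega\to\calA_Q(\bR^m)$ is a \emph{$Q$-valued maximal
graph} if there is a relatively closed set $\calB\subset\Omega$, of locally finite
$\calH^{n-2}$-measure, so that
\begin{enumerate}[label=(\alph*)]
\item\label{def_a} near each point of $\Omega\setminus\calB$ we have
$u=\{u_1,\dots,u_Q\}$, where the $u_i$ are smooth functions with maximal graphs;
\item\label{def_b} for each compact $K\subset\Omega$ there is $\lambda<1$ so that
the operator norms of the $Du_i$ are at most $\lambda$ on $K\setminus\calB$.
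\end{enumerate}
The graph is \emph{entire} if $\Omega=\bR^n$. Its sheets may cross. The assumption
on the size of $\calB$ is a customary one for branched immersions, as
in~\cite{WangZhang}. Condition~\ref{def_b} is automatic if $u$ is $C^1$ with
spacelike tangent planes, but we do not require differentiability along $\calB$.

The theorems cited above are proved by applying the maximum principle to the
second fundamental form $A$. At a simple branch point $\abs{A}$ typically grows
like the inverse square root of the distance, so this method is unavailable.
Moreover the intrinsic form of the theorem is false: there are complete branched
maximal surfaces that are not planar (see Section~\ref{subsec_examples}). Our main
result is that the form for entire graphs survives.

\begin{mainthm}\label{thm_hypersurface}
Let $n\geq 2$ and $Q\geq 1$. Every entire $Q$-valued maximal graph in $\bR^{n,1}$
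is a union of at most $Q$ spacelike hyperplanes.
\end{mainthm}

In dimension two, branch points can be studied with the Weierstrass
representation; see Estudillo--Romero~\cite{EstudilloRomero}, and
Fern\'andez--L\'opez~\cite{FernandezLopez} for entire multigraphs of finite type.
We know of no earlier Calabi--Bernstein theorem allowing branch points when
$n\geq3$. The closest results concern minimal graphs in Euclidean space.
Hiesmayr~\cite{Hiesmayr} proved that entire two-valued $C^{1,\alpha}$ minimal graphs
in $\bR^4$ are pairs of hyperplanes, and that this persists in all dimensions under
a linear growth bound. Luchese~\cite{Luchese} treated arbitrary $Q$ and codimension
when the slope is small. On the other hand Wang--Zhang~\cite{WangZhang} found a
non-flat stable branched minimal cone in $\bR^4$, which shows that branching can
destroy a rigidity theorem of this kind.

In higher codimension we prove the following.

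\begin{mainthm}\label{thm_codimension}
Let $n\geq 2$ and $m\geq 1$. An entire $Q$-valued maximal graph $u$ in $\bR^{n,m}$
is a union of at most $Q$ spacelike $n$-planes, provided that
\begin{enumerate}[label=(\roman*),font=\upshape]
\item\label{item_two} either $Q\leq 2$,
\item\label{item_total} or the $Q$ values of $u$ agree at some point,
\item\label{item_proper} or $\min_i(\abs{x}^2-\abs{u_i(x)}^2)\to+\infty$ as
$\abs{x}\to\infty$.
\end{enumerate}
\end{mainthm}

We do not know whether these hypotheses can be dropped when both $m\geq2$ and
$Q\geq 3$. Theorem~\ref{thm_codimension} rests on a gradient estimate, which has a
local version. Let $\Gr$ be the symmetric space of spacelike $n$-planes in
$\bR^{n,m}$. A family of planes stays away from the null cone precisely when it is
bounded in $\Gr$.

\begin{mainthm}\label{thm_estimate}
Let $u$ be a $Q$-valued maximal graph in $\bR^{n,m}$ over a convex domain
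$\Omega\ni0$. Suppose that $u(0)=\{0,\dots,0\}$, and that the tangent planes of all
sheets converge to the same plane $P_0$ as $x\to0$. If the part of the graph where
$\langle X,X\rangle<R^2$ lies over a compact subset of $\Omega$, then the tangent
planes at the regular points with $\langle X,X\rangle<R^2/16$ lie within a distance
$C(n,m,Q)$ of $P_0$ in $\Gr$.
\end{mainthm}

In particular this applies at the branch points of a two-valued $C^1$ graph.

The proofs only use functions of the position and of the tangent plane. These
are bounded near $\calB$, so that their differential inequalities extend across it
by a capacity argument, as in the gradient estimates of~\cite{Hiesmayr}. A Busemann
function on $\Gr$ gives an inequality of the same form as the stability inequality
for minimal hypersurfaces. This allows us to cut the graph into pieces on which the
Gauss map varies by a bounded amount, and to treat each piece in its own Lorentz
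frame.

The number of sheets enters through a counting lemma: an entire graph cannot carry
$Q+1$ bounded subharmonic functions that are positive on disjoint, uniformly
spacelike sets. This implies flatness when the Gauss map is bounded, and
everything is reduced to proving such a bound. When $\langle X,X\rangle$ is a proper
function we derive it from a monotonicity formula. With three or more sheets,
however, there may be no point from which the whole graph is spacelike separated,
and we have no proper function to start from. For hypersurfaces we follow a
Brownian path instead. Its height is a local martingale, so if the tangent plane
degenerates along the path, then the path must return repeatedly to a horizontal
slab. Over a fixed ball the slab only has room for $Q$ sheets. We show that, with
positive probability, this confines all the returns to a compact region, where the
tangent planes cannot degenerate.

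\subsection*{Overview}
Section~\ref{sec_graphs} contains notation and examples. In
Section~\ref{sec_sobolev} we derive the differential inequalities and a Sobolev
inequality. The counting lemma and the case of bounded Gauss map are in
Section~\ref{sec_bounded}. In Section~\ref{sec_gradient} we prove
Theorems~\ref{thm_codimension} and~\ref{thm_estimate}, and in
Section~\ref{sec_hypersurfaces} we prove Theorem~\ref{thm_hypersurface}. The
standard results that we quote are collected in Appendix~\ref{sec_appendix}.

\section{Multi-valued maximal graphs}\label{sec_graphs}

Taking the product with a spacelike line preserves the hypotheses of all three
theorems, so we assume in the proofs that $n\geq3$. We write $D_R\subset\bR^n$ for
the ball of radius $R$ about the origin, and set
\[
r=\min\{n,m\},\qquad \kappa=\frac{1}{n-1},\qquad 2^*=\frac{2n}{n-2}.
\]
Unless stated otherwise, constants $C$ depend only on $n$ and $m$.

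\subsection{The Grassmannian of spacelike planes}

Given $P,P'\in\Gr$ there are orthonormal bases $(e_i)$ of $P$ and $(\nu_\alpha)$ of
$P^\perp$, and angles $\theta_1\geq\dots\geq\theta_r\geq0$, so that $P'$ has the
orthonormal basis
\begin{equation}\label{eq_angles}
\cosh\theta_i\,e_i+\sinh\theta_i\,\nu_i\quad(i\leq r),\qquad e_i\quad(i>r).
\end{equation}
The invariant metric on $\Gr$ is complete, and $d(P,P')^2=\sum\theta_i^2$.

For a null vector $\ell\neq0$, let $f_\ell(P)>0$ be the length of its orthogonal
projection onto $P$, and let $F_\ell=f_\ell^{-\kappa}$. By~\eqref{eq_angles} we have
$f_\ell(P')\leq e^{\theta_1}f_\ell(P)$, so that $\log f_\ell$ is $1$-Lipschitz.
Moreover the null vectors $\ell=e_1\pm\nu_1$ have
\begin{equation}\label{eq_null}
f_\ell(P)=1\quad\text{and}\quad f_\ell(P')=e^{\mp\theta_1},
\qquad\text{where }\theta_1\geq d(P,P')/\sqrt r.
\end{equation}

\subsection{The covering manifold}

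Let $u$ be a $Q$-valued maximal graph over $\Omega$. Its local sheets are real
analytic, so their germs form a covering space of the connected set
$\Omega\setminus\calB$. Throughout, $M$ denotes an arbitrary connected component of
this space. It comes with a covering map $\pi:M\to\Omega\setminus\calB$ of degree at
most $Q$, a maximal immersion $X=(x,t):M\to\bR^{n,m}$, and a Gauss map
$\gamma:M\to\Gr$. Gradients, Laplacians and integrals refer to the induced metric.
The components of $X$ are harmonic, and $\gamma$ is a harmonic map with
$\abs{d\gamma}=\abs{A}$; see~\cite{JostXin}. To prove
Theorems~\ref{thm_hypersurface} and~\ref{thm_codimension} it suffices to show that
$\gamma$ is constant on $M$.

\begin{lem}\label{lem_segments}
Let $K\subset\Omega$ be compact and convex. There is $\lambda<1$ so that for all
$x,y\in K$, every value of $u(y)$ is within $\lambda\abs{x-y}$ of a value of $u(x)$.
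\end{lem}
\begin{proof}
As $\calH^{n-1}(\calB)=0$, there are arbitrarily small translates of the segment
$[x,y]$ that miss $\calB$. Follow the sheets along these, apply~\ref{def_b} on a
compact neighbourhood of $K$, and use the continuity of $u$.
\end{proof}

\subsection{Test functions and the branch set}\label{subsec_test}

We call a subset of $M$ \emph{bounded} if it lies over a compact set
$K\subset\Omega$. On such a set $X$ and $\gamma$ are bounded, and the metric is
comparable to the pull-back of the Euclidean one. A \emph{test function} is a
bounded function in $W^{1,2}(M)$ which vanishes outside a bounded set.

The set $\calB\cap K$ has zero $2$-capacity~\cite[Ch.~4.7]{EvansGariepy}. Hence there
are Lipschitz functions $0\leq\beta_k\leq1$ on $\bR^n$ that vanish near
$\calB\cap K$, with $\beta_k\to1$ almost everywhere and $\int\abs{D\beta_k}^2\to0$.
Multiplying by $\beta_k\circ\pi$, we see that every test function is a limit in
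$W^{1,2}(M)$ of Lipschitz functions with compact support in $M$.

Subharmonic functions are always assumed continuous. Let $\psi\geq0$ be
subharmonic on $M$ and bounded on bounded sets, and let $\eta$ be a test function
with bounded gradient. Then
\begin{equation}\label{eq_caccioppoli}
\int\eta^2\abs{\nabla\psi}^2\leq4\int\psi^2\abs{\nabla\eta}^2 .
\end{equation}
Indeed with $\beta_k\eta$ in place of $\eta$ this is the usual Caccioppoli
inequality, and we may let $k\to\infty$. In particular $\psi\eta$ is a test function.

\subsection{Examples}\label{subsec_examples}

For a holomorphic function $q\not\equiv0$ on the unit disc, the formula
\[
X=\operatorname{Re}\int q(w)\,\bigl(1+w^2,\;\mathrm{i}(1-w^2),\;2w\bigr)\,dw
\]
defines a non-planar maximal surface in $\bR^{2,1}$. It has the metric
$\abs{q}^2(1-\abs{w}^2)^2\abs{dw}^2$ and is branched at the zeros of $q$. For
$q(w)=w$ it is a two-valued $C^{1,1/2}$ graph near the origin. If instead
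$q\,dw^2$ is the lift of a holomorphic quadratic differential on a closed
hyperbolic surface, then the metric descends to that surface and is complete.
Thus completeness cannot replace the hypothesis of a finite-valued entire graph.
Nor can~\ref{def_b} be omitted, as the Lorentzian catenoid
$u(x)=\{\pm\operatorname{arsinh}\abs{x}\}$ on $\bR^2$ shows.

\section{Integral estimates for maximal submanifolds}\label{sec_sobolev}

\subsection{Subharmonic functions of the Gauss map}

On the normal bundle we use the positive definite product
$V\cdot W=-\langle V,W\rangle$. In orthonormal frames we write
$h^\alpha_{ij}=A(e_i,e_j)\cdot\nu_\alpha$. Let $Z$ be either a constant vector or the
position vector $X$. The Codazzi equations and the vanishing of the mean curvature
give
\begin{equation}\label{eq_jacobi}
\nabla^\perp_{e}Z^\perp=-A(e,Z^\top),\qquad
\Delta^\perp Z^\perp=\sum_{i,j}\bigl(A(e_i,e_j)\cdot Z^\perp\bigr)A(e_i,e_j),
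\end{equation}
and therefore
\begin{equation}\label{eq_bochner}
\tfrac12\Delta\abs{Z^\perp}^2=\abs{A(\,\cdot\,,Z^\top)}^2+\abs{A\cdot Z^\perp}^2 .
\end{equation}
We shall repeatedly use that a symmetric, trace-free $n\times n$ matrix $S$ has
\begin{equation}\label{eq_kato}
\abs{Se}^2\leq\tfrac{n-1}{n}\abs{S}^2\abs{e}^2\quad\text{for all }e\in\bR^n .
\end{equation}
In particular
\begin{equation}\label{eq_diagonal}
\sum_{i\leq r}\sum_j(h^i_{ij})^2\leq\tfrac{n-1}{n}\abs{A}^2 .
\end{equation}

\begin{lem}\label{lem_hardy}
For every null vector $\ell\neq0$, the function $\log f_\ell\circ\gamma$ is
subharmonic and $F_\ell\circ\gamma$ is superharmonic. Moreover every test function
$\varphi$ has
\begin{equation}\label{eq_hardy}
\int\abs{A}^2\varphi^2\leq C\int\abs{\nabla\varphi}^2 .
\end{equation}
\end{lem}
\begin{proof}
Extend $\ell=\ell_1$ to a basis $\ell_1,\dots,\ell_r$ of a totally null subspace. The
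matrix $g_{i\alpha}=\ell_i^\perp\cdot\ell_\alpha^\perp
=\langle\ell_i^\top,\ell_\alpha^\top\rangle$ is positive definite. For $k\leq r$ let
\[
b_k=\tfrac12\log\det(g_{i\alpha})_{i,\alpha\leq k}.
\]
A triangular change of basis alters the $b_k$ by constants. At a given point we may
thus assume that $\ell_i=e_i+\nu_i$, for orthonormal frames $(e_i)$ and
$(\nu_\alpha)$. There $\nabla_jg_{i\alpha}=-(h^\alpha_{ij}+h^i_{\alpha j})$
by~\eqref{eq_jacobi}, and hence $\nabla_jb_k=-\sum_{i\leq k}h^i_{ij}$.
Using~\eqref{eq_bochner} we find
\begin{align*}
\Delta b_k
&=\tfrac12\sum_{i\leq k}\Delta g_{ii}
 -\tfrac12\sum_{i,\alpha\leq k}\abs{\nabla g_{i\alpha}}^2\\
&=\sum_{i\leq k}\sum_{\alpha,j}(h^\alpha_{ij})^2
 +\sum_{\alpha\leq k}\sum_{i,j}(h^\alpha_{ij})^2
 -\tfrac12\sum_{i,\alpha\leq k}\sum_j(h^\alpha_{ij}+h^i_{\alpha j})^2\\
&\geq\sum_{i\leq k<\alpha}\sum_j(h^\alpha_{ij})^2
 +\sum_{\alpha\leq k<i}\sum_j(h^\alpha_{ij})^2 .
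\end{align*}
For $k=1$, this and~\eqref{eq_kato} give $\Delta b_1\geq\kappa\abs{\nabla b_1}^2$. As
$b_1=\log f_\ell\circ\gamma$, the first two assertions follow.

Now let $b=b_1+\dots+b_r$. Each pair $\alpha\neq i$ appears in the last line for
$k=\min\{\alpha,i\}$. Hence $\Delta b\geq\abs{A}^2/n$ by~\eqref{eq_diagonal}, while
$\abs{\nabla b}\leq C\abs{A}$. For compactly supported $\varphi$ we get
\[
\int\abs{A}^2\varphi^2\leq-2n\int\varphi\langle\nabla\varphi,\nabla b\rangle
\leq C\int\abs{\varphi}\abs{A}\abs{\nabla\varphi},
\]
which implies~\eqref{eq_hardy}. The general case follows by approximation.
\end{proof}

In particular $\abs{A}$ is square-integrable on bounded sets. Next define the
\emph{tilt} relative to $P\in\Gr$ by $E_P(P')=\sum\sinh^2\theta_i$. This is a smooth
function on $\Gr$, and $E_P\geq d(P,\cdot)^2$.

\begin{lem}\label{lem_tilt}
Let $E=E_P\circ\gamma$ and $p=\frac12-\frac1{4n}$. Then $\Delta E\geq2\abs{A}^2$, and
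$E^p$ is subharmonic on $\{E<1/(2n)\}$.
\end{lem}
\begin{proof}
We have $E=\sum\abs{Z_i^\perp}^2$ for any orthonormal basis $(Z_i)$ of $P$. At a
given point, take this basis of the form~\eqref{eq_angles} with $(e_i)$ tangent to
$M$. Then $\Delta E\geq2\abs{A}^2$ by~\eqref{eq_bochner}. Moreover
$\nabla_jE=-2\sum_i\cosh\theta_i\sinh\theta_i\,h^i_{ij}$, so
by~\eqref{eq_diagonal}
\[
\abs{\nabla E}^2\leq4\,\tfrac{n-1}{n}\,E(1+E)\abs{A}^2 .
\]
Where $E<1/(2n)$ we have $2(1-p)(1+E)\leq(1+\frac1{2n})^2\leq\frac n{n-1}$, and
therefore $E\Delta E\geq(1-p)\abs{\nabla E}^2$. Thus $E^p$ is subharmonic where it is
positive, which suffices because it is continuous and non-negative.
\end{proof}

\subsection{Localising the Gauss map}

Fix a maximal $1$-separated set $\{P_j\}\subset\Gr$, and define
\[
U_j=\{d(\gamma,P_j)\leq1\}\subset M,\qquad
\chi_j=\min\{1,(2-d(\gamma,P_j))_+\}.
\]
The $U_j$ cover $M$. We have $\chi_j=1$ on $U_j$ and $\abs{\nabla\chi_j}\leq\abs{A}$.
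As $\Gr$ is homogeneous, at most $C$ of the $\chi_j$ are non-zero at any point.

Isoperimetric inequalities for spacelike submanifolds, such as those of
Tsai--Wang~\cite{TsaiWang}, involve a bound for the slope. For the $L^2$ inequality
that we need, \eqref{eq_hardy} makes this unnecessary.

\begin{lem}\label{lem_sobolev}
Every test function $\varphi$ satisfies
\begin{gather}
\sum_j\int\abs{\nabla(\chi_j\varphi)}^2\leq C\int\abs{\nabla\varphi}^2,
\label{eq_localise}\\
\norm{\varphi}_{2^*}^2\leq\sum_j\norm{\chi_j\varphi}_{2^*}^2
\leq C\int\abs{\nabla\varphi}^2 .\label{eq_sobolev}
\end{gather}
\end{lem}
\begin{proof}
The estimate~\eqref{eq_localise} is immediate from~\eqref{eq_hardy}. The first
inequality in~\eqref{eq_sobolev} holds because $\max_j\chi_j=1$ and $2^*\geq2$. For
the second we may assume that $\varphi$ is Lipschitz with compact support.

Let $\pi_j:M\to P_j$ be the composition of $X$ with the orthogonal projection. This
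is a local diffeomorphism, whose singular values lie in $[1,\cosh2]$ on the support
of $\chi_j$. Define
\[
\Phi(y)=\Bigl(\sum_{\pi_j^{-1}(y)}(\chi_j\varphi)^2\Bigr)^{1/2}
\quad\text{for }y\in P_j .
\]
The sum is locally finite, and $\Phi$ is Lipschitz with compact support. We have
$\sum_{\pi_j^{-1}(y)}\abs{\chi_j\varphi}^{2^*}\leq\Phi^{2^*}$ and, by the
Cauchy--Schwarz inequality,
$\abs{D\Phi}^2\leq\sum_{\pi_j^{-1}(y)}\abs{\nabla(\chi_j\varphi)}^2$. The Euclidean
Sobolev inequality for $\Phi$ gives
$\norm{\chi_j\varphi}_{2^*}^2\leq C\int\abs{\nabla(\chi_j\varphi)}^2$. Now sum over
$j$ and use~\eqref{eq_localise}.
\end{proof}

\begin{cor}\label{cor_max}
A bounded subharmonic function $\psi\geq0$ on $M$ which vanishes outside a bounded
set is identically zero.
\end{cor}
\begin{proof}
By~\eqref{eq_caccioppoli} it is a test function with $\nabla\psi=0$. Now
apply~\eqref{eq_sobolev}.
\end{proof}

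\section{Entire graphs with bounded Gauss map}\label{sec_bounded}

In this section $\Omega=\bR^n$.

\subsection{Counting the sheets}

We call an open set $U\subset M$ \emph{massive} if there is a bounded subharmonic
function $\psi\geq0$ on $M$ that vanishes outside $U$, but not identically;
compare~\cite{Grigoryan}. Bounds for the number of disjoint massive sets were used
by Li--Wang~\cite{LiWang} to constrain the images of harmonic maps. Here the bound
is the number of sheets.

\begin{lem}\label{lem_counting}
Let $U_1',\dots,U_k'\subset M$ be disjoint massive sets, on each of which $\gamma$ is
bounded. Then $k\leq Q$.
\end{lem}
\begin{proof}
Let $U$ be one of the sets, with corresponding function $\psi$, and let
$\Psi(x)=\max_{\pi^{-1}(x)}\psi$. On $U$ the metric is comparable to the pull-back of
the Euclidean one. Applying~\eqref{eq_caccioppoli} to $(\psi-h)_+$ we find a constant
$H$ so that
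\[
\int_{\bR^n}\eta^2\abs{D(\Psi-h)_+}^2\,dx
\leq H\int_{\bR^n}(\Psi-h)_+^2\abs{D\eta}^2\,dx
\]
for all $h\geq0$ and $\eta\in C^1_c(\bR^n)$. Here $\Psi\in W^{1,2}_{\mathrm{loc}}(\bR^n)$
because $\calB$ has zero capacity. As $R\to\infty$, the suprema of $\Psi$ over
$D_{R/2}$ and $D_{2R}$ tend to the same positive limit. By
Lemma~\ref{lem_degiorgi} this forces $\abs{\{\Psi=0\}\cap D_R}=o(R^n)$. Hence each
$\pi(U_i')$ has density one at infinity, and some point lies in all of them. This
point has at least $k$ preimages.
\end{proof}

\subsection{A Liouville theorem}

The next argument uses a subharmonic function of the Gauss map that has a cusp at a
prescribed plane. Related uses of~\eqref{eq_kato} appear
in~\cite{Luchese,WangZhang}.

\begin{prop}\label{prop_liouville}
If $\gamma$ is bounded on $M$, then it is constant.
\end{prop}
\begin{proof}
The closure $\Sigma$ of $\gamma(M)$ is compact and connected. Call $P\in\Sigma$ a
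\emph{peak} if it is the only maximum point on $\Sigma$ of some continuous function
$G$ for which $G\circ\gamma$ is subharmonic. The functions
$(G\circ\gamma-G(P)+\eps)_+$ show that the preimage of every open neighbourhood of a
peak is massive. By Lemma~\ref{lem_counting} there are at most $Q$ peaks.

We claim that if $G$ is continuous and
\begin{equation}\label{eq_strict}
\Delta(G\circ\gamma)\geq\abs{A}^2\quad\text{in the sense of distributions},
\end{equation}
then $\max_\Sigma G$ is attained at a peak. Let $\iota:\Gr\to\bR^{mn}$ send a plane to
the matrix of which it is the graph. As $\gamma$ is harmonic and $\Sigma$ is compact,
$\abs{\Delta(\iota\circ\gamma)}$ is bounded by a multiple of $\abs{A}^2$. Hence
$(G+y\cdot\iota)\circ\gamma$ is subharmonic for all small $y\in\bR^{mn}$. The convex
function $y\mapsto\max_\Sigma(G+y\cdot\iota)$ is differentiable almost everywhere. At
such a $y$ the maximum point $P$ is unique, because $\iota(P)$ is a subgradient, and
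so $P$ is a peak if $y$ is small. The claim follows on letting $y\to0$, since there
are finitely many peaks.

Fix any $P_0\in\Gr$. By the claim and Lemma~\ref{lem_tilt}, the maximum of $E_{P_0}$
on $\Sigma$ is attained at a peak $P$. Let $\eta$ be a smooth cutoff function on
$\Gr$ which equals one near $P$, is supported in $\{E_P<1/(2n)\}$, and vanishes at
the other peaks. With $p<1/2$ as in Lemma~\ref{lem_tilt}, let
\[
G=E_{P_0}+\eps\,\eta\,E_P^{\,p}.
\]
Near $P$ the second term gives a subharmonic function, and away from $P$ it is
smooth. Hence $G$ satisfies~\eqref{eq_strict} if $\eps>0$ is small. As $G=E_{P_0}$
at all the peaks, the claim shows that $G\leq G(P)$ on $\Sigma$.

On the other hand $E_{P_0}$ is locally Lipschitz, and $E_P^{\,p}\geq d(P,\cdot)^{2p}$
with $2p<1$. Thus $G>G(P)$ in a punctured neighbourhood of $P$. Therefore $P$ is
isolated in $\Sigma$, and $\Sigma=\{P\}$.
\end{proof}

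\section{Gradient estimates in arbitrary codimension}\label{sec_gradient}

Let $z=\langle X,X\rangle$ and $M_s=\{z<s\}\subset M$. Then
\begin{equation}\label{eq_z}
\Delta z=2n,\qquad\abs{\nabla z}^2=4\abs{X^\top}^2=4(z+\abs{X^\perp}^2).
\end{equation}

\subsection{Cutoff functions and monotonicity}

The first lemma is a version of an estimate of Cheng--Yau~\cite{ChengYau} and
Jost--Xin~\cite{JostXin}. We arrange the proof so that it is insensitive to the
branch set.

\begin{lem}\label{lem_cutoff}
If $M_{R^2}$ is bounded and $z\geq-R^2$, then $\abs{\nabla z}\leq CR$ on $M_{R^2/2}$.
\end{lem}
\begin{proof}
Let $f=\abs{X^\perp}$, and consider a point of $M_{R^2}$ at which $f^2>2nR^2$. With
$S=A\cdot X^\perp/f$, the identities~\eqref{eq_jacobi} and~\eqref{eq_bochner} give
$\nabla f=-SX^\top$ and $\Delta f\geq\abs{S}^2f$. Moreover
$\abs{X^\top}^2\leq(1+\frac1{2n})f^2$. As $\frac{n}{n-1}\geq(1+\frac1{2n})^2$, it
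follows from~\eqref{eq_kato} that
\[
\Delta\log f\geq\abs{S}^2-\abs{\nabla\log f}^2\geq\tfrac1{2n}\abs{\nabla\log f}^2 .
\]
Let $\eta=1-z/R^2\in(0,2]$, $k=8n$ and $G=\log f+k\log\eta$. Then
$\abs{\nabla\log f}^2\geq\frac12k^2\abs{\nabla\log\eta}^2-\abs{\nabla G}^2$, whence
\[
\Delta G+\abs{\nabla G}^2
\geq k\Bigl(\frac{\abs{\nabla\eta}^2}{\eta^2}-\frac{2n}{R^2\eta}\Bigr)
=k\,\frac{4(z+f^2)-2nR^2\eta}{R^4\eta^2}\geq0 .
\]
Thus $f\eta^k=e^G$ is subharmonic wherever it exceeds $2^k\sqrt{2n}\,R$. Extend
$(f\eta^k-2^k\sqrt{2n}\,R)_+$ by zero outside $M_{R^2}$. It vanishes by
Corollary~\ref{cor_max}, and the lemma follows from~\eqref{eq_z}.
\end{proof}

\begin{lem}\label{lem_monotonicity}
Let $F=1$ or $F=F_\ell\circ\gamma$, and let $J_F(s)=\int F\,(s-z)_+^2$. If $M_{s_0}$ is
bounded, then $s^{-2-n/2}J_F(s)$ is non-increasing on $(0,s_0)$.
\end{lem}
\begin{proof}
Let $\varphi=(s-z)_+^3$. The function $F$ is superharmonic, and on bounded sets it is
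bounded and has finite energy. Inserting the cutoffs $\beta_k$ of
Section~\ref{subsec_test} we obtain
$\int F\Delta\varphi=-\int\langle\nabla F,\nabla\varphi\rangle\leq0$. On the other
hand~\eqref{eq_z} gives
\[
\Delta\varphi\geq24z(s-z)_+-6n(s-z)_+^2=24s(s-z)_+-(24+6n)(s-z)_+^2 .
\]
Therefore $12sJ_F'(s)\leq(24+6n)J_F(s)$.
\end{proof}

\subsection{A bound for the Gauss map}

\begin{prop}\label{prop_gradient}
Suppose that $M_{16R^2}$ is bounded and $z\geq-R^2$. Let $P_0\in\Gr$ and $\Lambda>0$
be so that
\begin{equation}\label{eq_mass}
\int_{M_{4R^2}}F\leq\Lambda R^n
\end{equation}
for $F=1$, and for $F=F_\ell\circ\gamma$ whenever $f_\ell(P_0)=1$. Then
$d(\gamma,P_0)\leq C(n,m,\Lambda)$ on $M_{R^2}$.
\end{prop}
\begin{proof}
In this proof $C$ may depend on $\Lambda$. By Lemma~\ref{lem_cutoff} we have
$\abs{\nabla z}\leq CR$ on $M_{8R^2}$. Let $a_j=\vol(U_j\cap M_{2R^2})$ and
$L_j=d(P_j,P_0)$. Apply~\eqref{eq_sobolev} to a cutoff function of $z$ that equals
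one on $M_{2R^2}$ and vanishes outside $M_{4R^2}$. This gives
\[
\sum_ja_j^{1-2/n}\leq CR^{n-2}.
\]
By~\eqref{eq_null}, for each $j$ there is a null vector $\ell$ with $f_\ell(P_0)=1$
and $f_\ell\circ\gamma\leq e^{1-L_j/\sqrt r}$ on $U_j$. Thus~\eqref{eq_mass} implies
$a_j\leq CR^ne^{-\kappa L_j/\sqrt r}$. Combining the two estimates,
\begin{equation}\label{eq_L2}
\int_{M_{2R^2}}d(\gamma,P_0)^2
\leq\sup_j\bigl\{(L_j+1)^2a_j^{2/n}\bigr\}\sum_ja_j^{1-2/n}\leq CR^n .
\end{equation}

Now let $\ell$ be any null vector with $f_\ell(P_0)=1$. The function
$\psi=(\log f_\ell\circ\gamma)_+$ is subharmonic, and $\psi\leq d(\gamma,P_0)$.
From~\eqref{eq_caccioppoli} and~\eqref{eq_sobolev} we get
$\norm{\psi^q\eta}_{2^*}^2\leq C\int\psi^{2q}\abs{\nabla\eta}^2$ for all $q\geq1$.
Moser iteration, with functions of $z$ as cutoffs, yields
\[
\sup_{M_{R^2}}\psi^2\leq CR^{-n}\int_{M_{2R^2}}\psi^2\leq C,
\]
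by~\eqref{eq_L2}. As $\ell$ was arbitrary, the conclusion follows
from~\eqref{eq_null}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_codimension}]
Assume~\ref{item_proper}. Then $z$ is bounded below and every $M_s$ is bounded. Take
$P_0=\bR^n\times\{0\}$. As $\gamma$ is bounded on $M_1$, the numbers $J_F(1)$ are
bounded uniformly over the functions $F$ in~\eqref{eq_mass}. For $R\geq1$,
Lemma~\ref{lem_monotonicity} gives
\[
\int_{M_{4R^2}}F\leq(16R^4)^{-1}J_F(8R^2)\leq CJ_F(1)R^n .
\]
Hence Proposition~\ref{prop_gradient} applies for all large $R$, with the same
$\Lambda$. Thus $\gamma$ is bounded, and it is constant by
Proposition~\ref{prop_liouville}.

Assume~\ref{item_total}, and translate so that $u(0)=\{0,\dots,0\}$. For
$\abs{x}\geq1$, apply Lemma~\ref{lem_segments} from $0$ to $x/\abs{x}$ and from there
to $x$. We find $\lambda<1$, independent of $x$, so that
$\abs{u_i(x)}\leq\abs{x}-1+\lambda$. This implies~\ref{item_proper}.

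Finally assume~\ref{item_two}. If~\ref{item_total} fails, then $Q=2$ and the two
values of $u$ never agree. As $\bR^n$ is simply connected, $u$ splits into two
continuous single-valued functions. Case~\ref{item_total} applies to each of them,
with $Q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_estimate}]
By Lemma~\ref{lem_segments} we have $z\geq0$, and $z\geq c\abs{x}^2$ on $M_{R^2}$ for
some $c>0$. Write $P_0$ as the graph of a linear map $T$. The argument of that lemma,
applied to $u-T$, gives $u_i(x)=Tx+o(\abs{x})$. As $x\to0$, therefore,
$z=(1+o(1))(\abs{x}^2-\abs{Tx}^2)$ and the volume element is
$(1+o(1))\det(I-T^*T)^{1/2}dx$. Moreover the functions $F$ in~\eqref{eq_mass} tend
to one. Hence
\[
\limsup_{s\to0}s^{-2-n/2}J_F(s)\leq Q\abs{D_1}.
\]
By Lemma~\ref{lem_monotonicity}, the hypotheses of Proposition~\ref{prop_gradient}
hold with $R/4$ in place of $R$, and with $\Lambda=CQ$.
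\end{proof}

\section{The Calabi--Bernstein theorem for hypersurfaces}\label{sec_hypersurfaces}

From now on $m=1$ and $\Omega=\bR^n$, and constants may also depend on $Q$.

\subsection{The normal and its foot point}

Let $\omega:M\to D_1$ be the Euclidean gradient of the local sheet, and let
$v=(1-\abs{\omega}^2)^{-1/2}$. The future-directed unit normal is $\nu=(v\omega,v)$,
and $v=\cosh d(\gamma,P_0)$ where $P_0=\bR^n\times\{0\}$. The volume element is
$v^{-1}dx$, and $\abs{\nabla t}^2=v^2-1$. By~\eqref{eq_jacobi} and~\eqref{eq_kato},
\[
\Delta\nu=\abs{A}^2\nu,\qquad\abs{\nabla v}^2\leq\tfrac{n-1}{n}\abs{A}^2v^2 .
\]
We fix the exponent $a=\kappa^2/16$. As $a\leq\kappa/2$, these give
\begin{equation}\label{eq_super}
-\Delta v^{-a}\geq\tfrac{a}{2n}\abs{A}^2v^{-a}.
\end{equation}
Since $t$ is harmonic, the product rule and Young's inequality also give
\begin{equation}\label{eq_time}
\Delta(t^2v^{a-2})\geq\abs{\nabla t}^2v^{a-2}-Ct^2\abs{A}^2v^{a-2}.
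\end{equation}
The normal line through $X$ meets $P_0$ at the \emph{foot point} $\xi=x-t\omega$.

\begin{lem}\label{lem_foot}
We have $\abs{\nabla\xi}\leq C(1+\abs{t}\abs{A}/v)$ and
$\abs{\Delta\xi}\leq C(\abs{A}+\abs{t}\abs{A}^2/v)$.
\end{lem}
\begin{proof}
A tangent vector has the form $w=(w',\omega\cdot w')$, and
\[
\abs{w'-(\omega\cdot w')\omega}^2\leq\abs{w'}^2-(\omega\cdot w')^2=\langle w,w\rangle .
\]
Let $e$ be a unit tangent vector. Taking $w=e$ gives
$\abs{\nabla_ex-(\nabla_et)\omega}\leq1$, and taking $w=\nabla_e\nu$ gives
$v\abs{\nabla_e\omega}\leq\abs{A}$. The first estimate follows. Next,
$\Delta\nu=\abs{A}^2\nu$ implies $\operatorname{div}(v^2\nabla\omega)=0$, so that
$\abs{\Delta\omega}\leq2\abs{A}^2/v$. The second estimate follows from
$\Delta\xi=-2\langle\nabla t,\nabla\omega\rangle-t\Delta\omega$.
\end{proof}

\subsection{A potential estimate in a slab}

For $N>0$ and $V\geq1$ let
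\[
S(N,V)=\{\abs{t}\leq N,\ \abs{x}\leq2N,\ V\leq v<2V\}\subset M .
\]
The point of the next estimate is that the exponent of $V$ is less than one.

\begin{prop}\label{prop_potential}
Let $W$ be a smooth domain with compact closure in $M$, and let
$\psi\in W_0^{1,2}(W)$ solve $-\Delta\psi=\abs{\nabla t}^2\indic_{S(N,V)}$. Then
\[
\psi\leq C\,v^\kappa N^2V^{1-4a}\quad\text{on }W .
\]
\end{prop}
\begin{proof}
By scaling we may take $N=1$. Write $S=S(1,V)$, and let $\mu$ be the measure on $M$
with density $V^{-1}\abs{\nabla t}^2\indic_S$. As there are at most $Q$ sheets,
\begin{equation}\label{eq_room}
\mu(M)\leq V^{-1}\int_Sv^2\leq2Q\abs{D_2}.
\end{equation}
Partition $S$ into Borel sets $S_j\subset U_j$, discarding the empty ones, and let
$\mu_j$ be the restriction of $\mu$ to $S_j$. For these indices $v\leq CV$ on the
support of $\chi_j$.

\emph{Step 1: a trace inequality.}
Let $q=2(n-1)/(n-2)$ and $\bar t=\max\{-1,\min\{t,1\}\}$. Let $\varphi$ be Lipschitz
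with compact support, and write $\varphi_j=\abs{\chi_j\varphi}$. Since $t$ is
harmonic,
\[
\int\abs{\varphi}^q\,d\mu_j
\leq\frac1V\int\varphi_j^q\langle\nabla t,\nabla\bar t\rangle
=-\frac1V\int\bar t\,\langle\nabla t,\nabla\varphi_j^q\rangle
\leq C\int\varphi_j^{q-1}\abs{\nabla\varphi_j}.
\]
As $2(q-1)=2^*$, the right-hand side is at most $C\norm{\nabla\varphi_j}_2^q$
by~\eqref{eq_sobolev}. With~\eqref{eq_localise} we conclude that
$\sum_j\norm{\varphi}_{L^q(\mu_j)}^2\leq C\int\abs{\nabla\varphi}^2$.

Note that $2/q=1-\kappa$, and define $q_1\in(2,q)$ by $2/q_1=1-\kappa/2$. Let $I$ be a
set of indices with $\mu_j(M)\leq\delta$ for all $j\in I$, and let
$\mu_I=\sum_{j\in I}\mu_j$. By H\"older's inequality,
\begin{equation}\label{eq_trace}
\norm{\varphi}_{L^{q_1}(\mu_I)}^2
\leq\sum_{j\in I}\norm{\varphi}_{L^{q_1}(\mu_j)}^2
\leq C\delta^{\kappa/2}\int\abs{\nabla\varphi}^2 .
\end{equation}

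\emph{Step 2: a uniform bound.}
Let $\psi_I\in W^{1,2}_0(W)$ solve $-\Delta\psi_I=\mu_I$, extended by zero, and let
$g(k)=\mu_I(\{\psi_I>k\})$. Testing the equation with $(\psi_I-k)_+$ and
using~\eqref{eq_trace}, we get
\[
(h-k)\,g(h)^{1/q_1}\leq\norm{(\psi_I-k)_+}_{L^{q_1}(\mu_I)}
\leq C\delta^{\kappa/2}g(k)^{1-1/q_1}\quad\text{for }h>k\geq0 .
\]
By Lemma~\ref{lem_stampacchia} and~\eqref{eq_room}, $g(k)=0$ for some
$k\leq C\delta^{\kappa/2}$. For this $k$ the function $(\psi_I-k)_+$ has zero energy.
Hence
\begin{equation}\label{eq_sup}
\psi_I\leq C\delta^{\kappa/2}\quad\text{on }W .
\end{equation}

\emph{Step 3: a single piece.}
For $I=\{j\}$, the estimates~\eqref{eq_room} and~\eqref{eq_sup} give $\psi_j\leq C$.
By~\eqref{eq_null} there is a null vector $\ell$ with $f_\ell(P_0)=1$ and
$f_\ell\circ\gamma\leq C/V$ on $U_j$. The function $\psi_j$ is harmonic on
$W\setminus U_j$ and vanishes on $\partial W$, while $F_\ell\circ\gamma$ is positive
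and superharmonic. The maximum principle on $W$ gives
\begin{equation}\label{eq_single}
\psi_j\leq CV^{-\kappa}F_\ell\circ\gamma\leq CV^{-\kappa}v^\kappa .
\end{equation}

To conclude, take $\delta=V^{-\kappa/2}$ and $I=\{j\mid\mu_j(M)\leq\delta\}$.
By~\eqref{eq_room} at most $C/\delta$ indices lie outside $I$.
Applying~\eqref{eq_sup} to $I$ and~\eqref{eq_single} to the others,
\[
\psi/V\leq CV^{-\kappa^2/4}+CV^{-\kappa/2}v^\kappa\leq CV^{-4a}v^\kappa .\qedhere
\]
\end{proof}

\subsection{The normal along Brownian paths}

Let $(Y_s)_{0\leq s<\zeta}$ be Brownian motion on $M$, with generator $\Delta$ and
lifetime $\zeta\leq\infty$. For a function $\varphi$ on $M$ we write
$\varphi_s=\varphi(Y_s)$. A hitting time is set equal to $\zeta$ if the event in
question never occurs. By~\eqref{eq_super} and Lemma~\ref{lem_brownian}, the limit
$v_\zeta=\lim_{s\to\zeta}v_s\in[1,\infty]$ exists almost surely.

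\begin{prop}\label{prop_escape}
For every starting point, $v_\zeta<\infty$ almost surely.
\end{prop}
\begin{proof}
Suppose that the event $\calE=\{v_\zeta=\infty\}$ has positive probability. Let
$N\geq1+\abs{t_0}$, and let $L_0\geq2$ be an integer with $2^{L_0}>v_0$. Both will be
chosen at the end. Constants may depend on the starting point, but not on $N$ or
$L_0$. Let $\tau_L$ be the first time that $v_s\geq2^L$, and write $\tau=\tau_{L_0}$.
Let $\sigma$ be the first time that $\abs{\xi_s}\geq N$.

\emph{Step 1: the foot point controls the height.}
We claim that outside an event of probability at most $C2^{-a^2L_0}$, the
inequalities
\begin{equation}\label{eq_good}
\abs{t_s}\leq2Nv_s^{1-a}\quad\text{and}\quad v_s\geq2
\end{equation}
hold for all $s\in[\tau,\sigma)$.

Take a smooth convex function $\Theta$ with $\Theta(t)=\abs{t}$ for $\abs{t}\geq N$
and $\Theta''\leq C/N$. Then $\Theta(t)\geq\abs{t}$, and
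$0\leq\Delta\Theta(t)\leq CN^{-1}\abs{\nabla t}^2\indic_{\abs{t}\leq N}$. If
$s<\tau_L\wedge\sigma$ and $\abs{t_s}\leq N$, then $\abs{x_s}\leq2N$, so $Y_s$ lies in
one of the sets $S(N,2^k)$ with $0\leq k<L$. Applying
Proposition~\ref{prop_potential} on an exhaustion of $M$, we get
\[
\bE\int_0^{\tau_L\wedge\sigma}(\Delta\Theta(t))_s\,ds\leq CN2^{(1-4a)L}.
\]
By optional stopping and Markov's inequality,
\[
\bP\bigl(\abs{t_s}>N2^{(1-2a)L}\text{ for some }s<\tau_L\wedge\sigma\bigr)
\leq C2^{-2aL}.
\]
As $v^{-a}$ is positive and superharmonic, for $L\geq L_0$ we also have
\[
\bP\bigl(v_s<2^{(1-a)L}\text{ for some }s\in[\tau_L,\zeta)\bigr)\leq2^{-a^2L}.
\]
Suppose that none of these events occurs for any $L\geq L_0$. Given
$s\in[\tau,\sigma)$, choose $L\geq L_0$ with $\tau_L\leq s<\tau_{L+1}$. Then
$v_s\geq2^{(1-a)L}\geq2$ and $\abs{t_s}\leq2N2^{(1-2a)L}\leq2Nv_s^{1-a}$. This proves
the claim.

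\emph{Step 2: the height controls the foot point.}
Let $\rho$ be the infimum of the times $s\geq\tau$ at which~\eqref{eq_good} fails, and
write $\eps=2^{-aL_0}$. We claim that
\begin{equation}\label{eq_displacement}
\bE\sup_{\tau\leq s<\rho}\abs{\xi_s-\xi_\tau}\leq CN\eps^{1/2},
\end{equation}
where the supremum over an empty interval is zero.

If $\tau<\zeta$ then $v_\tau^{-a}=\eps$. Hence It\^o's formula and~\eqref{eq_super}
give
\begin{equation}\label{eq_curvature}
\bE\int_\tau^\zeta\abs{A}_s^2\,v_s^{-a}\,ds\leq C\eps .
\end{equation}
While~\eqref{eq_good} holds we have $t^2v^{a-2}\leq4N^2v^{-a}$ and
$\abs{\nabla t}^2\geq v^2/2$, so~\eqref{eq_time} becomes
\[
\Delta(t^2v^{a-2})\geq\tfrac12v^a-CN^2\abs{A}^2v^{-a}.
\]
Let $\rho'$ be the minimum of $\rho$ and the exit time from a relatively compact
domain. Apply It\^o's formula between $\tau$ and $\rho'$, on the event
$\{\tau<\rho'\}$. The terminal value is at most $4N^2v_{\rho'}^{-a}$, whose
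expectation on this event is at most $4N^2\eps$. Using~\eqref{eq_curvature} and
exhausting $M$, we obtain
\begin{equation}\label{eq_duration}
\bE\int_\tau^\rho v_s^a\,ds\leq CN^2\eps .
\end{equation}
Finally, while~\eqref{eq_good} holds, Lemma~\ref{lem_foot} and Young's inequality
give
\[
\abs{\nabla\xi}^2+N\abs{\Delta\xi}\leq C\bigl(v^a+N^2\abs{A}^2v^{-a}\bigr).
\]
By~\eqref{eq_curvature} and~\eqref{eq_duration}, on $[\tau,\rho)$ the martingale part
of $\xi_s$ has expected quadratic variation at most $CN^2\eps$, and its drift has
expected total variation at most $CN\eps$. Doob's inequality now
gives~\eqref{eq_displacement}.

\emph{Step 3: conclusion.}
First fix $L_0$ so large that, for every $N$, the following two statements hold
outside an event of probability $\bP(\calE)/3$: the inequalities~\eqref{eq_good} hold
on $[\tau,\sigma)$, and $\abs{\xi_s-\xi_\tau}\leq N/3$ on $[\tau,\rho)$. On $\calE$ we
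have $\tau<\zeta$, so $\sup_{s\leq\tau}\abs{\xi_s}$ is finite. Next fix $N$ so large
that this supremum is at most $N/3$ on $\calE$, outside a further event of
probability $\bP(\calE)/3$.

The remaining part of $\calE$ has positive probability. On it $\rho\geq\sigma>\tau$,
and thus $\abs{\xi_s}\leq2N/3$ for all $s<\sigma$. By continuity $\sigma=\zeta$, so that
$\abs{\xi_s}<N$ for all $s<\zeta$. Now $v_s\to\infty$, whereas $v$ is bounded over
compact subsets of $\bR^n$ by~\ref{def_b}. Hence $\abs{x_s}\to\infty$, and
$\abs{t_s}\geq\abs{x_s}-N\to\infty$. As $t$ is harmonic, this has probability zero by
Lemma~\ref{lem_brownian}, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_hypersurface}}

By Proposition~\ref{prop_liouville} it suffices to show that $v$ is bounded on $M$.
Suppose that it is not. Given $\Lambda>1$, start Brownian motion at a point where
$v>\Lambda$. Then $\bE\,v_\zeta^{-a}<\Lambda^{-a}$, so that $v_\zeta>\Lambda$ with
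positive probability. By Proposition~\ref{prop_escape} and Sard's theorem there is a
bounded open interval $I\subset(\Lambda,\infty)$, whose endpoints are regular values
of $v$, with $\bP(v_\zeta\in I)>0$.

Let $U=v^{-1}(I)$. For $y\in M$, let $\psi(y)$ be the probability that Brownian motion
started at $y$ stays in $U$ throughout its lifetime. This function is harmonic in $U$
and vanishes outside $U$. It is continuous, because the boundary of $U$ in $M$ is
smooth. Hence it is subharmonic on $M$. With positive probability our path stays in
$U$ from some rational time $s<\zeta$ onwards, so $\psi\not\equiv0$ by the Markov
property. Thus $U$ is massive, and $\gamma$ is bounded on it.

Repeating this with ever larger $\Lambda$ produces $Q+1$ disjoint sets of this kind,
which contradicts Lemma~\ref{lem_counting}. \qed

\appendix

\section{Results from elliptic theory and probability}\label{sec_appendix}

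The first result is De Giorgi's oscillation lemma; see~\cite[Ch.~7]{Giusti}.

\begin{lem}\label{lem_degiorgi}
Let $\Psi\in W^{1,2}_{\mathrm{loc}}(\bR^n)$ be bounded and non-negative. Suppose that
\[
\int\eta^2\abs{D(\Psi-h)_+}^2\leq H\int(\Psi-h)_+^2\abs{D\eta}^2
\]
for all $h\geq0$ and $\eta\in C_c^1(\bR^n)$. For every $\delta>0$ there is
$c=c(n,H,\delta)>0$ so that, if $\abs{\{\Psi=0\}\cap D_R}\geq\delta\abs{D_R}$, then
\[
\operatorname*{ess\,sup}_{D_{R/2}}\Psi\leq(1-c)\operatorname*{ess\,sup}_{D_{2R}}\Psi .
\]
\end{lem}

The second is Stampacchia's iteration lemma; see~\cite[Ch.~II, App.~B]{KS}.

\begin{lem}\label{lem_stampacchia}
Let $q>2$ and $K>0$, and let $g:[0,\infty)\to[0,\infty)$ be non-increasing. If
$g(h)\leq K^q(h-k)^{-q}g(k)^{q-1}$ whenever $h>k\geq0$, then $g(k)=0$ for
$k=C(q)\,K\,g(0)^{1-2/q}$.
\end{lem}

The following facts hold on any Riemannian manifold, complete or not;
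see~\cite{Hsu} and~\cite[Ch.~II, IV, V]{RevuzYor}. The notation is that of
Section~\ref{sec_hypersurfaces}.

\begin{lem}\label{lem_brownian}
Let $\varphi$ be a smooth function on $M$.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item The process $\varphi_s-\int_0^s(\Delta\varphi)_{s'}\,ds'$ is a continuous local
martingale on $[0,\zeta)$, with quadratic variation
$2\int_0^s\abs{\nabla\varphi}^2_{s'}\,ds'$.
\item If $\varphi\geq0$ is superharmonic, then $\varphi_s$ converges almost surely as
$s\to\zeta$. Extended by its limit, it is a supermartingale.
\item If $\varphi$ is harmonic, then almost surely either $\varphi_s$ has a finite
limit as $s\to\zeta$, or $\limsup\varphi_s=+\infty$ and $\liminf\varphi_s=-\infty$.
\item Let $W$ be a smooth, relatively compact domain with non-empty boundary, and let
$T$ be the exit time from $W$. If $g$ is bounded and measurable, then
$\bE\int_0^Tg_s\,ds$, as a function of the starting point, is the solution
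$\psi\in W_0^{1,2}(W)$ of $-\Delta\psi=g$.
\end{enumerate}
\end{lem}

\end{document}
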